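\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\F{\mathcal{F}}
\newcommand\Ent{\mathrm{Ent}}

\title{The largest conflict-free chromatic index\\ to within one color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An edge coloring of a graph is conflict-free if for each edge $uv$ some color is used on exactly one of the edges incident with $u$ or $v$. The least number of colors needed is the conflict-free chromatic index. How large can it be for a graph of maximum degree $\Delta$? Dębski and Przybyło proved that the answer is $\Theta(\ln\Delta)$, and the best bounds known so far differ by a factor of about $2$.

We show that for $\Delta\geq 17$ the answer is $k$ or $k+1$, where $k$ is the least integer with $k2^{k-2}\geq\Delta$. It is thus $\log_2\Delta-\log_2\log_2\Delta+O(1)$. For all $\Delta$ outside a set of density zero the answer is exactly $k$, which we prove to be the conflict-free chromatic index of $K_{\Delta+1}$. Going beyond line graphs, we show that the largest conflict-free chromatic number of a $K_{1,r}$-free graph is $\Theta(\ln r\ln\Delta)$ for all $3\leq r\leq\Delta$, and is $(1+o(1))\log_2\Delta$ for $r=3$.
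\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A vertex coloring of a graph $G$ is \emph{conflict-free} if each closed neighborhood $N[v]$ contains a vertex whose color is not repeated in $N[v]$. The \emph{conflict-free chromatic number} $\chi_{CF}(G)$ is the least number of colors for which such a coloring exists. The \emph{conflict-free chromatic index} $\chi'_{CF}(H)$ of a graph $H$ is the conflict-free chromatic number of its line graph. Colorings of this kind were introduced by Even, Lotker, Ron and Smorodinsky \cite{Even} as a model of frequency assignment.

We are interested in how large these parameters can be when the maximum degree is at most $\Delta$. After the initial work of Pach and Tardos \cite{PT}, the order of magnitude for $\chi_{CF}$ was found to be $\ln^2\Delta$. The lower bound is due to Glebov, Szabó and Tardos \cite{GST}, and the upper bound to Bhyravarapu, Kalyanasundaram and Mathew \cite{BKM}. Dębski and Przybyło \cite{DP} discovered that for line graphs the order drops to $\ln\Delta$. They asked for an extension to $K_{1,r}$-free graphs, that is, graphs with no induced $K_{1,r}$.

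Bhyravarapu, Gupta, Kalyanasundaram and Mathew \cite{BGKM} proved the bounds $O(r\ln\Delta)$ and $O(\ln r\ln n)$ for $K_{1,r}$-free graphs on $n$ vertices (see \cite{GM} for a list version of the former). They asked whether $O(\ln r\ln\Delta)$ colors suffice. We prove that they do, and that this is the right order in the whole range of $r$. For claw-free graphs we also find the leading constant.

\begin{theorem}
\label{thm_star}
Let $3\leq r\leq\Delta$. The largest conflict-free chromatic number of a $K_{1,r}$-free graph with maximum degree at most $\Delta$ is $\Theta(\ln r\ln\Delta)$, where the implied constants are absolute. For $r=3$ it is $\log_2\Delta+O(\ln\ln\Delta)$.
\end{theorem}

For line graphs one can be far more precise. The argument in \cite{DP} shows that complete graphs need at least $\log_2\Delta-\log_2\log_2\Delta-O(1)$ colors on their edges, while the upper bound obtained there has a leading constant in the hundreds. Kamyczura, Meszka and Przybyło \cite{KMP} lowered the upper bound to $3\log_2\Delta+O(1)$. The best general bound we know of is $2\lceil\log_2\Delta\rceil+1$, proved recently by Jin and Gao \cite{JG}. Kamyczura and Przybyło \cite{KP} obtained $(1+o(1))\log_2\Delta$ for nearly regular graphs, and showed that $\chi'_{CF}(K_n)\leq\lceil\log_2(n-1)\rceil+1$. To state our main theorem, which needs no regularity assumption, put
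$$
\kappa(\Delta):=\min\left\{k\in\mathbb{N}: k2^{k-2}\geq\Delta\right\}=\left\lceil\log_2\Delta-\log_2\log_2\Delta+2+o(1)\right\rceil.
$$

\begin{theorem}
\label{thm_main}
Let $\Delta\geq 17$ and $k=\kappa(\Delta)$. Every graph $H$ with maximum degree at most $\Delta$ satisfies
$$
\chi'_{CF}(H)\leq k+1.
$$
Moreover, if $\Delta\leq(k-1)2^{k-2}-2k-7$, then $\chi'_{CF}(H)\leq k$.
\end{theorem}

Complete graphs show that at most one color is wasted. We determine their conflict-free chromatic index exactly.

\begin{theorem}
\label{thm_clique}
For every $n\geq 18$ we have $\chi'_{CF}(K_n)=\kappa(n-1)$.
\end{theorem}

Hence, as in Vizing's theorem, the extremal value is one of two consecutive integers, and $\chi'_{CF}(H)\leq\chi'_{CF}(K_{\Delta+1})+1$. For each $k$, the second part of Theorem \ref{thm_main} misses at most $2^{k-2}+2k+7$ values of $\Delta$. Therefore the extremal value is exactly $\kappa(\Delta)$ for all but $O(x/\ln x)$ of the integers $\Delta\leq x$.

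The same method works with the chromatic number in place of the maximum degree. Here the best known bound was $2\lceil\log_2\chi(H)\rceil+1$ \cite{JG}, and we again come within one color of the truth.

\begin{theorem}
\label{thm_chi}
If $k\geq5$ and $\chi(H)\leq 2^{k-1}-k-2$, then $\chi'_{CF}(H)\leq k$. In particular, $\chi'_{CF}(H)\leq\lceil\log_2\chi(H)\rceil+2$ whenever $\chi(H)\geq5$. On the other hand, for every $m\geq2$ there is a graph $H$ with $\chi(H)=m$ and $\chi'_{CF}(H)\geq\lceil\log_2m\rceil+1$.
\end{theorem}

Section \ref{section_prelims} lists the tools we need. Theorems \ref{thm_star} and \ref{thm_clique} are proved in Section \ref{section_side}. In Section \ref{section_main} we prove Theorem \ref{thm_main}, and derive Theorem \ref{thm_chi} from the same construction. Section \ref{section_final} describes what remains open.

\section{Preliminaries}
\label{section_prelims}

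We rely on three classical theorems. The first is the Local Lemma, see \cite{AS}.

\begin{theorem}[The Local Lemma]
\label{thm_lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

The second is a decomposition theorem of Lovász \cite{Lovasz}.

\begin{theorem}[Lovász]
\label{thm_lovasz}
Let $s_1,\ldots,s_m$ be positive integers whose sum is at least $\Delta(H)+1$. Then $V(H)$ can be partitioned into possibly empty sets $R_1,\ldots,R_m$ such that $\Delta(H[R_i])\leq s_i-1$ for every $i$.
\end{theorem}

The third concerns the ordinary chromatic index $\chi'$ \cite{Vizing}.

\begin{theorem}[Vizing]
\label{thm_vizing}
Every graph $H$ satisfies $\chi'(H)\leq\Delta(H)+1$.
\end{theorem}

We write $[q]=\{1,\ldots,q\}$. Let $w(s)$ be the largest $m$ with $\chi'(K_m)\leq s$. Since $\chi'(K_m)$ equals $m-1$ for even $m$ and $m$ for odd $m\geq3$, we have $w(0)=1$ and $w(s)=2\lceil s/2\rceil$ for $s\geq1$. Consequently, for $q\geq1$,
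$$
N(q):=\sum_{S\subseteq[q]}w(|S|)=q2^{q-1}+2^{q-1}+1=(q+1)2^{q-1}+1.
$$

We denote by $\Ent(Z)$ the entropy, in bits, of a random variable $Z$ with finitely many values. The entropy of a random vector is at most the sum of the entropies of its coordinates, and the indicator of an event of probability $y$ has entropy at most $2\sqrt{y(1-y)}$. If $Z'$ is an independent copy of $Z$, then Jensen's inequality gives $\Pr(Z=Z')\geq2^{-\Ent(Z)}$.

Finally, a \emph{layering} of a graph is a partition $V_0,\ldots,V_{t-1},R$ of its vertices into possibly empty sets, where each $V_i$ is a maximal independent set of the graph left after deleting $V_0,\ldots,V_{i-1}$. It exists for every $t$. By maximality, \emph{every vertex of $R$, and every vertex of $V_j$ with $j>i$, has a neighbor in $V_i$}. Such layers were used for conflict-free colorings in \cite{BKM,BGKM}.

\section{Proofs of Theorems \ref{thm_star} and \ref{thm_clique}}
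\label{section_side}

We first prove the upper bounds in Theorem \ref{thm_star}. As in \cite{PT,BGKM}, we sample independent sets with probabilities $2^{-j}$. We fix all the layers before making any random choice and give each layer its own colors. The vertices of the layers then take care of themselves, and the Local Lemma applies to the rest.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm_star}]
Let $G$ be $K_{1,r}$-free with maximum degree at most $\Delta$. Take a layering $V_0,\ldots,V_{t-1},R$ with $t=\lceil6\ln(e\Delta^2)\rceil$, and put $L=\lceil\log_2r\rceil$. Each vertex of $V_i$ independently receives the color $(i,j)$ with probability $2^{-j}$ for $j\in[L]$, and the color $(i,0)$ with the remaining probability. All vertices of $R$ receive one further color. As $V_i$ is independent, the color of each $u\in V_i$ is unique in $N[u]$.

Let $v\in R$ have $d$ neighbors in $V_i$. Then $1\leq d<r$, so $2^{j-1}\leq d<2^j$ for some $j\in[L]$. The color $(i,j)$ appears exactly once in $N[v]$ with probability
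$$
d2^{-j}\left(1-2^{-j}\right)^{d-1}\geq\frac12\left(1-2^{-j}\right)^{2^j-1}\geq\frac1{2e}>\frac16.
$$
The event that no color of any layer appears exactly once in $N[v]$ thus has probability at most $e^{-t/6}\leq1/(e\Delta^2)$. It is determined by the colors of the neighbors of $v$, so Theorem \ref{thm_lll} applies with $D+1\leq\Delta^2$. Hence $\chi_{CF}(G)\leq t(L+1)+1=O(\ln r\ln\Delta)$.

Now let $r=3$, assume that $\Delta$ is large, and take instead $t=\lceil\log_2\Delta+\log_2\log_2\Delta\rceil+4$. Each vertex of $V_i$ independently receives the color $i$ with probability $\frac12$, and otherwise stays uncolored. A vertex $v\in R$ has one or two neighbors in $V_i$, and in both cases exactly one of them is colored with probability $\frac12$. So $v$ sees no color exactly once with probability $2^{-t}$. This event is determined by at most $2t$ choices, each of which is involved in at most $\Delta$ such events. Since $e2^{-t}\cdot2t\Delta\leq1$, Theorem \ref{thm_lll} gives an outcome in which every vertex of $R$ sees some color exactly once. So does every colored vertex.

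The set $W$ of uncolored vertices in the layers induces a claw-free graph of maximum degree at most $2t$. By the first part of the proof, $G[W]$ has a conflict-free coloring with $O(\ln t)$ new colors. With one more color for $R$, we obtain a conflict-free coloring of $G$ with $\log_2\Delta+O(\ln\ln\Delta)$ colors.
\end{proof}

For the lower bound we take the intersection graph of random sets of about $\log_2r$ different sizes. Such families come from the radio broadcast lower bound of Alon, Bar-Noy, Linial and Peleg \cite{ABLP}; a version with bounded sizes appears in \cite{GHLN}. We build each set from two independent halves. If the halves meet the same colors, then typically no color is met just once. The next lemma shows that for some size this is not too rare. By a \emph{sample of level $j$} we mean the set of values of $2^j$ independent, uniformly random elements of $[n]$.

\begin{lemma}
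\label{lemma_entropy}
Let $F_1,\ldots,F_k\subseteq[n]$ and let $\ell\geq1$ be an integer. For some $j\in\{0,\ldots,\ell-1\}$, two independent samples of level $j$ meet exactly the same sets $F_c$ with probability at least $2^{-10k/\ell}$.
\end{lemma}
\begin{proof}
Let $Z_{j,c}$ indicate that a sample of level $j$ misses $F_c$, and let $Z_j=(Z_{j,1},\ldots,Z_{j,k})$. We claim that $\sum_j\Ent(Z_{j,c})\leq10$ for every $c$. This is clear if $F_c$ is empty or equal to $[n]$. Otherwise write $1-|F_c|/n=e^{-\lambda}$ and $x_j=\lambda2^j$. Then $\Pr(Z_{j,c}=1)=e^{-x_j}$, so
$$
\Ent(Z_{j,c})\leq2\min\left\{\sqrt{x_j},\,e^{-x_j/2}\right\}.
$$
The terms with $x_j\leq1$ contribute at most $2\sum_{i\geq0}2^{-i/2}<7$, and the others at most $2\sum_{i\geq0}e^{-2^{i-1}}<3$, which proves the claim. Thus $\sum_{j<\ell}\Ent(Z_j)\leq10k$, and $\Ent(Z_j)\leq10k/\ell$ for some $j<\ell$. Two independent copies of this $Z_j$ agree with probability at least $2^{-10k/\ell}$.
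\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm_star}]
The bound $\log_2\Delta-O(\ln\ln\Delta)$ for $r=3$ is given by the line graph of $K_{\lfloor\Delta/2\rfloor+2}$, by \cite{DP} or by Theorem \ref{thm_clique}. For the general bound we may assume that $\Delta$ exceeds a suitable absolute constant. Put
$$
n=\left\lfloor\Delta^{1/3}\right\rfloor,\qquad \ell=\left\lfloor\log_2\min\{r-1,n^{1/10}\}\right\rfloor,\qquad k=\left\lfloor\tfrac1{40}\ell\log_2n\right\rfloor.
$$
Since $3\leq r\leq\Delta$, we have $\ell\geq1$ and $k+1=\Omega(\ln r\ln\Delta)$. Also $k\leq\log_2^2n$.

For each $j\in\{0,\ldots,\ell-1\}$ create $n^2$ vertices of level $j$. Give each such vertex $v$ two samples $A_v,B_v$ of level $j$, all samples being independent, and let $E_v=A_v\cup B_v$. Define $G$ by joining distinct vertices $u,v$ whenever $E_u\cap E_v\neq\emptyset$. This graph has $\ell n^2\leq\Delta$ vertices, and it is $K_{1,r}$-free because $|E_v|\leq2^\ell<r$.

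A \emph{pattern} is a sequence of sets $F_1,\ldots,F_k\subseteq[n]$, each partitioned into \emph{blocks} of size at most $2^\ell$. There are at most $(n+1)^{nk}$ patterns. Call a vertex $v$ \emph{bad} for a pattern if
\begin{enumerate}
\item[(a)] $A_v$ and $B_v$ meet exactly the same sets $F_c$, and
\item[(b)] no block meets both $A_v$ and $B_v$.
\end{enumerate}
Fix a pattern and take $j$ from Lemma \ref{lemma_entropy}. For a vertex of level $j$, condition (a) holds with probability at least $n^{-1/4}$. By a union bound over $c$ and over pairs of sampled elements, (b) fails with probability at most $k2^{2j}2^\ell/n\leq kn^{-7/10}$. So the vertices of level $j$ are bad independently, each with probability at least $n^{-1/2}$. The probability that none is bad is at most $e^{-n^{3/2}}$. As $(n+1)^{nk}e^{-n^{3/2}}<1$, we can fix the samples so that every pattern has a bad vertex.

Consider any coloring of $G$ with colors from $[k]$. Let $F_c$ be the union of the sets $E_u$ over all vertices $u$ of color $c$. Assign each element of $F_c$ to one vertex $u$ of color $c$ for which it lies in $E_u$, and let the elements assigned to the same vertex form a block. Let $v$ be bad for this pattern. If a color $c$ appears in $N[v]$, then $E_v$ meets $F_c$. By (a) and (b), it meets two different blocks of $F_c$, so $N[v]$ contains two vertices of color $c$. Therefore $\chi_{CF}(G)\geq k+1$.
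\end{proof}

We turn to edge colorings. Following \cite{DP}, we say that a color \emph{satisfies} an edge $uv$ if it is used on exactly one of the edges incident with $u$ or $v$. Fix an edge coloring and a set $P$ of colors, not necessarily all of them. Let $U(v)$ be the set of colors from $P$ that appear exactly once at the vertex $v$, and $M(v)$ the set of those that appear at least twice. The \emph{cube} of $v$ is the family
$$
Q(v):=\{S: U(v)\subseteq S\subseteq U(v)\cup M(v)\}.
$$
An edge $uv$ is \emph{solitary} if its color belongs to $U(u)\cap U(v)$.

\begin{lemma}
\label{lemma_cubes}
An edge $uv$ is satisfied by a color from $P$ if and only if it is solitary or $Q(u)\cap Q(v)=\emptyset$.
\end{lemma}
\begin{proof}
The edge is solitary exactly when its own color lies in $P$ and satisfies it. Another color satisfies it exactly when that color appears once at one end and not at all at the other. If $P$ contains such a color, then this color lies in all members of one cube and in no member of the other, so the cubes are disjoint. If it does not, then $U(u)\cup U(v)$ belongs to both cubes.
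\end{proof}

The lower bound in \cite{DP} groups the vertices of $K_n$ by the sets of colors they see. We refine that argument by showing that, for $n$ near the threshold, one color is repeated at almost every vertex and is therefore of no use.

\begin{proof}[Proof of Theorem \ref{thm_clique}]
For the lower bound, suppose that $K_n$ has a conflict-free edge coloring with $k=\kappa(n-1)-1\geq4$ colors. Put $q=k-1$ and let $P=\{0,\ldots,q\}$ be the set of all colors. By the definition of $\kappa$ we have $n\geq k2^{k-2}+2=N(q)+1$. In particular $n-1>k$, so $M(v)\neq\emptyset$ for every $v$.

For $S\subseteq P$ let $A_S=\{v:S\in Q(v)\}$. By Lemma \ref{lemma_cubes} all edges inside $A_S$ are solitary. Thus they are properly colored with colors from $S$, and $|A_S|\leq w(|S|)$. If $n_1$ vertices have $|M(v)|=1$, then
$$
4n-2n_1\leq\sum_v2^{|M(v)|}=\sum_{S\subseteq P}|A_S|\leq(k+1)2^{k-1}+1.
$$
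This gives $n_1>(k-1)2^{k-2}\geq k(k-1)$. After renaming the colors, there is thus a set $X$ of $k$ vertices with $M(v)=\{0\}$. Let $Y=\{u:0\notin M(u)\}$. Each vertex of $Y$ sends at least $k-1$ edges of nonzero colors to $X$, while each vertex of $X$ is incident with at most $k-1$ such edges. Hence $|Y|\leq k=q+1$.

For $S\subseteq[q]$, let $B_S$ consist of the vertices outside $Y$ whose set of nonzero colors is exactly $S$. These sets partition the complement of $Y$, and $B_S\subseteq A_S$. If $Y$ were empty we would get $n\leq N(q)$, so we may pick $u\in Y$. Let $j=|M(u)|$ and
$$
\mathcal{S}=\left\{S\subseteq[q]: S\cap M(u)=\emptyset\ \text{ or }\ S\setminus M(u)=U(u)\setminus\{0\}\right\}.
$$
Then $|\mathcal{S}|=2^{q-j}+2^j-1\geq2q-1$, and so $\sum_{S\in\mathcal{S}}w(|S|)\geq2|\mathcal{S}|-1\geq4q-3$.

If $S\in\mathcal{S}$ and $v\in B_S$, then the color of $uv$ lies in $U(u)$. Indeed, in the first case this color belongs to $S\cup\{0\}$, which is disjoint from $M(u)$. In the second case $S\cup U(u)$, which is $S$ or $S\cup\{0\}$, belongs to $Q(u)\cap Q(v)$, so $uv$ is solitary. It follows that $\sum_{S\in\mathcal{S}}|B_S|\leq|U(u)|\leq q$. We reach the contradiction
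$$
n=|Y|+\sum_{S\subseteq[q]}|B_S|\leq(q+1)+q+N(q)-(4q-3)\leq N(q).
$$

For the upper bound, put $q=\kappa(n-1)-1\geq4$, so that $q2^{q-2}<n\leq N(q)$. Call $w(|S|)$ the weight of $S\subseteq[q]$. The nonempty sets of even size have total weight $q2^{q-2}$. Among the other sets, one has weight $1$, another $q$ have weight $2$, and none has weight above $q+1$. Listed in increasing order, each of these weights exceeds the sum of the previous ones by at most $1$, so every integer from $0$ to their total is a sum of some of them. Hence there is a family of total weight $n$ containing all nonempty sets of even size. Partition $V(K_n)$ into classes $B_S$, one for each $S$ in this family, with $|B_S|=w(|S|)$.

If $|S|$ is odd, split the clique on $B_S$ into $|S|$ perfect matchings and give them the colors of $S$. If $|S|$ is even and positive, do the same with the colors of $S\setminus\{c(S)\}$. Here $c(S)=\max S$, with the exceptions
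$$
c(\{1,2\})=c(\{1,3\})=1,\qquad c(\{2,3\})=c(\{2,4\})=2.
$$
For a color $c$, consider the classes $B_S$ with $c(S)=c$. Their sizes are $2,2$ for $c\in\{1,2\}$ and $2,2,4$ for $c=4$, and there are none for $c=3$. For $c\geq5$ all sizes are at most $c$, and $c-1$ of them equal $2$. In every case the union of these classes has even size and no class makes up more than half of it. So the union has a perfect matching all of whose edges join different classes. We color this matching with $c$.

All remaining edges get the color $0$. With respect to $P=[q]$, each $v\in B_S$ has $Q(v)=\{S\}$, and all edges inside the classes are solitary. By Lemma \ref{lemma_cubes}, this coloring with $q+1$ colors is conflict-free.
\end{proof}

\section{Proof of the Main Theorem}
\label{section_main}

We would like to imitate the coloring of $K_n$ in an arbitrary graph $H$. That is, we want classes indexed by sets $S\subseteq[q]$, each properly edge-colored from $S$, such that every vertex of a class sees each color of $S$ exactly once. Theorems \ref{thm_lovasz} and \ref{thm_vizing} supply the classes and their colorings. The difficulty is that a vertex may miss some colors of $S$, and an irregular graph need not contain matchings that provide them.

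We therefore set aside a layer $V_c$ for each color $c$, and a vertex that misses $c$ puts it on an edge going to $V_c$. We lose control of the color $c$ on $V_c$, but nowhere else. Hence the cubes of the vertices in the layers stay small, and we only have to reserve $O(q)$ of the $2^q$ sets for them. In this way the layers cost no additional color.

Let $q\geq4$, $a=q-1$ and $b=q$. Put $T_i=\{i-1\}$ for $2\leq i\leq q-1$ and $T_q=\{1,2,a\}$, so that $T_i\subseteq[i-1]$ in all cases. Define
$$
\F_1=\big\{\emptyset,\{a\},\{b\},\{a,b\},\{1,a\},\{1,b\}\big\},\qquad \F_i=\big\{T_i,T_i\cup\{i\}\big\}\quad(2\leq i\leq q).
$$
Since $a\geq3$, these families are pairwise disjoint. Their union $\F$ is the family of reserved sets, and
\begin{equation}
\label{eq_reserved}
|\F|=2q+4,\qquad\sum_{S\in\F}|S|=8+3(q-2)+7=3q+9.
\end{equation}

The first two layers have too few earlier layers to draw on, so the edges between them need separate treatment. For these we use the coloring of Jin and Gao \cite{JG}. We repeat their short argument, because we need a property that is visible in their proof.

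\begin{lemma}
\label{lemma_bipartite}
Consider a bipartite graph with parts $V_0,V_1$ in which no vertex of $V_1$ is isolated. Some of its edges can be colored with $a$ and $b$ so that every edge is satisfied and every vertex of $V_1$ is incident with exactly one colored edge.
\end{lemma}
\begin{proof}
Take an inclusion-minimal set $D\subseteq V_0$ such that every vertex of $V_1$ has a neighbor in $D$. By minimality, each $x\in D$ has a neighbor $p(x)$ with no other neighbor in $D$. Color the edges $xp(x)$ with $a$. For each remaining vertex of $V_1$, color one of its edges to $D$ with $b$.

Consider an edge $xy$ with $x\in V_0$. If $x\notin D$, then no edge at $x$ is colored, and $xy$ is satisfied by the color at $y$. If $x\in D$, then $y\neq p(x')$ for all $x'\in D\setminus\{x\}$. So $xp(x)$ is the only edge of color $a$ incident with $x$ or $y$.
\end{proof}

The next lemma carries out the construction.

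\begin{lemma}
\label{lemma_main}
Let $q\geq4$ and let $V_0,\ldots,V_q,R$ be a layering of $H$. Suppose that $R$ is partitioned into possibly empty sets $R_S$, indexed by the sets $S\subseteq[q]$ with $S\notin\F$, such that $\chi'(H[R_S])\leq|S|$. Then $\chi'_{CF}(H)\leq q+1$.
\end{lemma}
\begin{proof}
Put $T(v)=S$ for $v\in R_S$, and $T(v)=T_i$ for $v\in V_i$ with $i\geq2$. We color the edges in four steps.
\begin{enumerate}
\item Apply Lemma \ref{lemma_bipartite} to $H[V_0\cup V_1]$.
\item Color the edges of each $H[R_S]$ properly with colors from $S$.
\item For each $v\notin V_0\cup V_1$ and each $c\in T(v)$ that was not used at $v$ in Step 2, color one edge from $v$ to $V_c$ with $c$.
\item Give all remaining edges the color $0$.
\end{enumerate}
The edges needed in Step 3 exist, since $v$ lies in $R$ or in a layer $V_i$ with $i>c$. None of them was colored in Step 1 or 2. None is colored twice in Step 3 either: an edge can only be chosen by its end in the later part of the layering, and its color is the index of the layer containing the other end.

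We now find the cubes with respect to $P=[q]$.
\begin{itemize}
\item A vertex $v\in R_S$ sees each color of $S$ exactly once and no other color of $P$. Thus $Q(v)=\{S\}$.
\item A vertex $v\in V_i$ with $i\geq2$ chooses one edge of each color in $T_i$, and all edges at $v$ chosen by other vertices have the color $i\notin T_i$. Thus $Q(v)\subseteq\F_i$.
\item A vertex $v\in V_1$ gets exactly one edge of color $a$ or $b$ in Step 1, and only edges of color $1$ in Step 3. A vertex $v\in V_0$ sees no colors of $P$ other than $a$ and $b$. In both cases $Q(v)\subseteq\F_1$.
\end{itemize}

Consider the partition of $V(H)$ into the sets $V_0\cup V_1,V_2,\ldots,V_q$ and the sets $R_S$. Vertices in different parts have disjoint cubes, so all edges between different parts are satisfied by Lemma \ref{lemma_cubes}. The edges inside $R_S$ are solitary, and there are no edges inside $V_i$. Finally, the edges inside $V_0\cup V_1$ are satisfied by $a$ or $b$ after Step 1. They remain so, because no edge that receives $a$ or $b$ later is incident with $V_0\cup V_1$.
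\end{proof}

It remains to partition $R$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We claim that
\begin{equation}
\label{eq_threshold}
\chi'_{CF}(H)\leq q+1\quad\text{whenever}\quad q\geq4\ \text{ and }\ \Delta\leq q2^{q-1}-2q-9.
\end{equation}
Take any layering $V_0,\ldots,V_q,R$ of $H$. If $R$ is empty, Lemma \ref{lemma_main} applies at once. Otherwise, every vertex of $R$ has a neighbor in each of the $q+1$ layers, so by \eqref{eq_reserved},
$$
\Delta(H[R])+1\leq\Delta-q\leq q2^{q-1}-(3q+9)=\sum_{S\subseteq[q],\,S\notin\F}|S|.
$$
All sets in this sum are nonempty. By Theorem \ref{thm_lovasz}, $R$ has a partition into sets $R_S$ with $\Delta(H[R_S])\leq|S|-1$. Theorem \ref{thm_vizing} gives $\chi'(H[R_S])\leq|S|$, and \eqref{eq_threshold} follows from Lemma \ref{lemma_main}.

Since $\Delta\geq17$, we have $k=\kappa(\Delta)\geq5$, and hence $\Delta\leq k2^{k-2}\leq k2^{k-1}-2k-9$. The first assertion of the theorem is therefore \eqref{eq_threshold} with $q=k$. The second is \eqref{eq_threshold} with $q=k-1$.
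\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_chi}]
Put $q=k-1$ and partition $V(H)$ into $2^q-q-3$ possibly empty independent sets $C_0,C_1,\ldots$. Build a layering $V_0,\ldots,V_q,R$ in which $V_i$ is obtained by extending $C_i\setminus(V_0\cup\dots\cup V_{i-1})$ to a maximal independent set of the remaining graph. Then $R$ avoids $C_0,\ldots,C_q$, so it splits into $2^q-2q-4=2^q-|\F|$ independent sets. Taking these as the sets $R_S$ in Lemma \ref{lemma_main}, we get $\chi'_{CF}(H)\leq k$. If $\chi(H)\geq5$, we may take $k=\lceil\log_2\chi(H)\rceil+2$, because $2^{k-2}\leq2^{k-1}-k-2$ for $k\geq5$.

For the last assertion, let $H$ be the complete $m$-partite graph with parts of size $m^2$. Consider a conflict-free edge coloring of $H$ with a set $P$ of $k$ colors. We may assume that $k\leq m$, as otherwise there is nothing to prove. Each vertex is incident with at most $k$ solitary edges, so we can greedily choose one vertex from each part with no solitary edge between the chosen vertices. By Lemma \ref{lemma_cubes}, their cubes are pairwise disjoint. All degrees exceed $k$, so each cube has at least two members. Thus $2m\leq2^k$, and $k\geq\lceil\log_2m\rceil+1$.
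\end{proof}

\section{Final remarks}
\label{section_final}

Our results do not decide between $k$ and $k+1$ when
$$
(k-1)2^{k-2}-2k-7<\Delta\leq k2^{k-2}.
$$
We conjecture that for large $\Delta$ the answer is always $k$, that is, $\chi'_{CF}(H)\leq\chi'_{CF}(K_{\Delta+1})$ for every graph $H$ of maximum degree $\Delta$. Almost all of this interval is due to the extra color in Vizing's theorem, which cliques of even order do not need. This leads to the following question. Can the vertices of every graph of maximum degree $2s+1$ be split into two sets inducing subgraphs of chromatic index at most $s$ and $s+1$, respectively? A positive answer, applied to the pairs $S$, $S\cup\{q\}$ of unreserved sets in Lemma \ref{lemma_main}, would reduce the length of the interval to $O(k)$.

For claw-free graphs, Theorem \ref{thm_star} leaves the second-order term open. It would be interesting to know whether they too can be colored with $\log_2\Delta-\log_2\log_2\Delta+O(1)$ colors, and to find the leading constant for $K_{1,r}$-free graphs with fixed $r\geq4$.

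\begin{thebibliography}{99}

\bibitem{ABLP} N. Alon, A. Bar-Noy, N. Linial, D. Peleg, A lower bound for radio broadcast, \emph{J. Comput. System Sci.} 43 (1991), 290--298.

\bibitem{AS} N. Alon, J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BGKM} S. Bhyravarapu, S. Gupta, S. Kalyanasundaram, R. Mathew, Extremal results on conflict-free coloring, \emph{J. Graph Theory} (2025); arXiv:2305.02570.

\bibitem{BKM} S. Bhyravarapu, S. Kalyanasundaram, R. Mathew, A short note on conflict-free coloring on closed neighborhoods of bounded degree graphs, \emph{J. Graph Theory} 97 (2021), 553--556.

\bibitem{DP} M. Dębski, J. Przybyło, Conflict-free chromatic number versus conflict-free chromatic index, \emph{J. Graph Theory} 99 (2022), 349--358; arXiv:2009.02239.

\bibitem{Even} G. Even, Z. Lotker, D. Ron, S. Smorodinsky, Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks, \emph{SIAM J. Comput.} 33 (2003), 94--136.

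\bibitem{GHLN} M. Ghaffari, B. Haeupler, N. Lynch, C. Newport, Bounds on contention management in radio networks, arXiv:1206.0154 (2012).

\bibitem{GST} R. Glebov, T. Szabó, G. Tardos, Conflict-free colouring of graphs, \emph{Combin. Probab. Comput.} 23 (2014), 434--448.

\bibitem{GM} S. Gupta, R. Mathew, Computational and combinatorial results on conflict-free choosability, arXiv:2605.10776 (2026).

\bibitem{JG} Y. Jin, Y. Gao, Conflict-free chromatic index of bipartite graphs, arXiv:2604.24183 (2026).

\bibitem{KMP} M. Kamyczura, M. Meszka, J. Przybyło, A note on the conflict-free chromatic index, \emph{Discrete Math.} 347 (2024); arXiv:2203.02040.

\bibitem{KP} M. Kamyczura, J. Przybyło, On asymptotically tight bound for the conflict-free chromatic index of nearly regular graphs (2026).

\bibitem{Lovasz} L. Lovász, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

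\bibitem{PT} J. Pach, G. Tardos, Conflict-free colourings of graphs and hypergraphs, \emph{Combin. Probab. Comput.} 18 (2009), 819--834.

\bibitem{Vizing} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

\end{document}
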